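\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,stmaryrd}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\NN}{\mathbb N}
\newcommand{\bP}{\mathbf P}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\go}{\omega}
\newcommand{\gep}{\varepsilon}
\newcommand{\ind}{\mathbf 1}
\newcommand{\lint}[1]{\llbracket #1\rrbracket}
\newcommand{\NE}{\mathrm{ne}}
\newcommand{\NW}{\mathrm{nw}}
\newcommand{\SE}{\mathrm{se}}
\newcommand{\SW}{\mathrm{sw}}

\title[Freezing and melting of the Aztec diamond]{Freezing and melting of the Aztec diamond in random environment}
\author{Claude}
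\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider domino tilings of the Aztec diamond of order $n$ in which the dominoes carry i.i.d.\ random weights $e^{\go}$. We determine exactly when the frozen corners of the arctic circle theorem survive the disorder: their area is of order $n^2$ if
$\int_0^\infty t^{1/3}\,\PP(|\go|>t)^{2/3}\,dt$
is finite, and it is $o(n^2)$ otherwise. Nothing else is assumed on the law of $\go$. When $|\go|$ has tail exponent $\alpha\in(1,2)$, we show that the frozen area is $n^{\alpha+o(1)}$. The proofs treat the boundary of a frozen corner as a directed polymer, whose free energy we control with the octahedron recurrence. The integral enters through a last-passage percolation estimate of Baslingker, Spivak and Vir\'ag.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction: domino tilings with random weights}

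\subsection{The Aztec diamond and its polar regions}
The Aztec diamond was introduced by Elkies, Kuperberg, Larsen and Propp \cite{EKLP}. Its domino tilings are the basic example of a system in which the boundary condition creates a macroscopic phase separation. We describe tilings as perfect matchings, and we rotate the usual picture by $45$ degrees.

For $u=(i,j)\in\NN^2$, with $\NN=\{1,2,\dots\}$, the \emph{cell} $u$ is the square $[i-1,i]\times[j-1,j]$. Joining the midpoints of adjacent sides of a cell gives four edges, called ne, nw, se and sw after the corner that they cut off. The $4n^2$ edges of the cells in $\lint{1,n}^2$ form the Aztec diamond graph $G_n$. Let $(\go_e)$ be i.i.d.\ real random variables indexed by the edges, with law $\PP$. We write $\go$ for a generic one, and $\go_u^{\NE},\go_u^{\NW},\go_u^{\SE},\go_u^{\SW}$ for those of the cell $u$. The dimer measure on perfect matchings $M$ of $G_n$ is
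\begin{equation}\label{eq:gibbs}
\bP_n^\go(M):=\frac1{\cZ_n}\exp\Big(\sum_{e\in M}\go_e\Big).
\end{equation}
The north-east \emph{polar region}, or frozen corner, is the Young diagram
\[
\Pi_n:=\big\{u\in\lint{1,n}^2:\ M\text{ contains the ne edge of every }v\in\lint{1,n}^2\text{ with }v\ge u\big\},
\]
where $\ge$ is the coordinatewise order. The three other corners are obtained by rotation, and all our results apply to them as well.

When $\go$ is constant, the arctic circle theorem of Jockusch, Propp and Shor \cite{JPS} says that the four polar regions asymptotically fill the outside of the inscribed circle. This was refined in \cite{CEP,Joh}. Limit shapes with frozen parts are now understood for general domains \cite{CKP} and for periodic weights \cite{BB}.

\subsection{The effect of disorder}
The model \eqref{eq:gibbs} has been studied numerically in physics as a two-dimensional glass, see \cite{ZLH,PRLSW}. Rigorous results are recent, and they are of two kinds.

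(a) In \cite{BPZ,MT,Zog} the weights are random but constant along rows or columns, which preserves an exact solution. For the Aztec diamond this gives a limit shape and the fluctuations around it \cite{BPZ,Zog}.

(b) Duits and Van Peski \cite{DVP} found a family of independent Gamma weights that is preserved by domino shuffling. They computed its free energy and located the turning points, where two polar regions meet on a side of the diamond.

The simulations in \cite{DVP} display four frozen corners, as in the absence of disorder. This raises the question of whether the arctic phenomenon holds for general independent weights. To our knowledge, polar regions with area of order $n^2$ have not been established for any non-degenerate law in \eqref{eq:gibbs}, nor ruled out for any. We answer the question for every law. The corners are frozen for all the usual distributions, but heavy tails melt them, and we identify the threshold exactly.

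\section{Main results: a sharp criterion and a melting exponent}

We say that a property holds \emph{with high probability} (w.h.p.) if its $\PP$-probability tends to $1$ as $n\to\infty$. The symbols $o_\PP$ and $O_\PP$ have their usual meaning. The \emph{corner rectangles} are
\[
Q_n(r,s):=\lint{n-\lfloor r\rfloor+1,n}\times\lint{n-\lfloor s\rfloor+1,n},\qquad Q_n(r):=Q_n(r,r).
\]
All perfect matchings of $G_n$ have the same number of edges, so adding a constant to $\go$ does not change $\bP_n^\go$. It does not affect any of our hypotheses either. \emph{Whenever $\EE|\go|<\infty$, we therefore assume that $\EE\go=0$.}

\subsection{Last-passage percolation and a heuristic}
A \emph{chain} is a set of cells that can be ordered so that the first coordinate is non-increasing and the second is non-decreasing. Given i.i.d.\ copies $(X_u)$ of a random variable $X\ge0$ and a finite set $D$ of cells, let
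\[
T_X(D):=\max_{\text{chains }\Delta\subset D}\ \sum_{u\in\Delta}X_u .
\]
When $D$ is a square, this is the usual last-passage time. By superadditivity, $\frac1n\EE T_X(\lint{1,n}^2)$ has a limit $\mu(X)\in[0,\infty]$. If $\mu(X)<\infty$, then $\frac1nT_X(\lint{1,n}^2)\to\mu(X)$ in probability, by Kingman's theorem. After work of Martin \cite{Mar} and of Ganguly, Ginsburg and Nam \cite{GGN}, the size of $\mu(X)$ was recently determined in terms of
\[
J(X):=\int_0^\infty t^{1/3}\,\PP(X>t)^{2/3}\,dt .
\]

\begin{theorem}[{\cite[Theorem~1]{BSV}}]\label{thm:BSV}
There are universal constants $c,C>0$ such that, for every $X\ge0$, we have $c\,J(X)^{3/4}\le\mu(X)\le C\,J(X)^{3/4}$.
\end{theorem}

Here is an informal reason why this matters for tilings. A matching is a family of $n$ disjoint directed paths, and the outermost one is the boundary of $\Pi_n$. Since $\log\cZ_n$ is of order $n^2$, adding one path should be worth a free energy of order $n$. So the outermost path cannot be squeezed into a region where its energy and entropy are both $o(n)$. Conversely, $\Pi_n$ cannot contain a route with energy much larger than $n$, because an additional path would use it. Macroscopic corners should thus go together with linear last-passage times. If the tail exponent is $\alpha<2$, a region of area $A$ offers an energy of about $A^{1/\alpha}$, and the balance $A^{1/\alpha}\approx n$ predicts $|\Pi_n|\approx n^\alpha$.

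\subsection{Main results I: the criterion}

\begin{theorem}\label{thm:main}
Let $\go$ have an arbitrary law on $\mathbb R$.
\begin{itemize}
\item[(i)] If $J(|\go|)<\infty$, there is $\gep>0$ such that w.h.p.
\[
\bP_n^\go\big(Q_n(\gep n)\subset\Pi_n\big)\ge1-e^{-n/4}.
\]
\item[(ii)] If $J(|\go|)=\infty$, then for every $\gep>0$
\[
\lim_{n\to\infty}\EE\,\bP_n^\go\big(|\Pi_n|\ge\gep n^2\big)=0 .
\]
\end{itemize}
\end{theorem}

Case (i) applies as soon as $\EE|\go|^{2+\delta}<\infty$ for some $\delta>0$. A finite variance is not enough: if $\PP(|\go|>t)$ is of order $t^{-2}(\log t)^{-b}$, the corners are macroscopic exactly when $b>3/2$. The criterion is unchanged if $\go$ is multiplied by a positive constant, so it does not depend on the temperature.

\subsection{Main results II: the melted phase}
A single stray path is enough to destroy a polar region. The next result shows that, when the mean is finite, melting is a bulk effect. Let $D_n(\gep)$ be the number of cells of $Q_n(\gep n)$ whose ne edge is not in $M$.

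\begin{theorem}\label{thm:bulk}
Assume that $\EE|\go|<\infty$ and $J(|\go|)=\infty$. For every $\gep\in(0,1)$ there is $\delta>0$ such that w.h.p.
\[
\bP_n^\go\big(D_n(\gep)\le\delta n^2\big)\le e^{-\delta n^2}.
\]
\end{theorem}

Our last result gives the size of what remains frozen.

\begin{theorem}\label{thm:exp}
Assume that $\PP(|\go|>t)=t^{-\alpha+o(1)}$ as $t\to\infty$, with $\alpha>1$. Then for every $\delta>0$
\[
\lim_{n\to\infty}\EE\,\bP_n^\go\big(n^{\min(\alpha,2)-\delta}\le|\Pi_n|\le n^{\min(\alpha,2)+\delta}\big)=1 .
\]
\end{theorem}

\subsection{Comments and open questions}

\subsubsection{Related methods}
Probing a frozen region with an additional outer path is the principle of the tangent method of Colomo and Sportiello \cite{CS}, which Aggarwal \cite{Agg} made rigorous for the ice model. Debin and Ruelle \cite{DR} read ratios of partition functions as the weight of the outer paths. That method takes exact enumerations as its input, and we replace them with inequalities that hold for all weights. Averaging over the number of paths, as we do in Section~\ref{sec:freeze}, also appears in the study of geodesic watermelons \cite{BGHH}. To bound the free energy of one path, we split the weights by size and control the large ones with last-passage estimates. This technique is used in \cite{Mar,HM} and, for heavy-tail polymers, in \cite{AL,BT}.

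\subsubsection{What is not proved here}
In case (i) we do not show that the rescaled boundary of $\Pi_n$ converges to a deterministic curve. For $\alpha\le1$, Theorem~\ref{thm:main} shows that the corners melt, but we do not obtain the exponent. We also leave open the logarithmic corrections in Theorem~\ref{thm:exp}.

\subsection{Organization of the proofs}
\mbox{}

$\ast$ Section~\ref{sec:paths} recalls the path representation. It contains two deterministic inequalities, obtained by removing or inserting an outer path.

$\ast$ Section~\ref{sec:ratio} estimates the free energy of the outermost path, which enters both inequalities.

$\ast$ Section~\ref{sec:freeze} bounds the energy and the entropy of paths that come close to the corner, and proves Theorem~\ref{thm:main}(i).

$\ast$ Section~\ref{sec:melt} proves Theorems~\ref{thm:bulk} and~\ref{thm:main}(ii) by sending paths of large energy through the corner.

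$\ast$ Section~\ref{sec:exp} adapts both arguments to thin regions and proves Theorem~\ref{thm:exp}.

\section{Non-intersecting paths}\label{sec:paths}

In this section the weights are arbitrary real numbers.

\subsection{From matchings to paths}
A \emph{site} is a point of $\{0,1,2,\dots\}^2$ other than the origin, and we identify the cell $u$ with the site $u$. A \emph{path} is a sequence of sites whose steps are \emph{horizontal} $(-1,0)$, \emph{vertical} $(0,1)$ or \emph{diagonal} $(-1,1)$. Let $\Gamma_k$ be the set of paths from $(k,0)$ to $(0,k)$. These paths stay in $\lint{0,k}^2$.

For $u=(i,j)$, put $\mathsf N_u=(i-\frac12,j)$ and $\mathsf E_u=(i,j-\frac12)$. The ne edge of a cell $u$ is $\mathsf N_u\mathsf E_u$. The other edges are exactly the $\mathsf N_u\mathsf E_v$, where $u\to v$ is a step that does not run along an axis. A horizontal step gives the nw edge of $u$. A vertical step gives the se edge of $u+(0,1)$, and a diagonal step gives the sw edge of that cell. We define the energy of such a step as
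\[
\go_{\mathsf N_u\mathsf E_v}-\go_u^{\NE}\,\ind_{\{u\in\NN^2\}},
\]
and we give energy $0$ to steps along an axis. The energy $H(\gamma)$ of a path is the sum over its steps. For $\gamma\in\Gamma_k$ it is a signed sum of at most $4k$ distinct weights. Vertex-disjoint paths involve distinct weights.

For a finite set $I\subset\NN$, let $\Omega_I$ be the set of vertex-disjoint families $(\gamma_k)_{k\in I}$ with $\gamma_k\in\Gamma_k$, and let
\[
Z_I:=\sum_{\Omega_I}\exp\Big(\sum_{k\in I}H(\gamma_k)\Big),\qquad Z_n:=Z_{\lint{1,n}},\qquad R_n:=\frac{Z_n}{Z_{n-1}},
\]
with $Z_0=1$. We write $\bP_I^\go$ for the associated Gibbs measure on $\Omega_I$.

A family in $\Omega_{\lint{1,n}}$ makes no step along an axis. The edges of its steps, together with the ne edges of the unvisited cells, form a perfect matching of $G_n$. This is the classical bijection between tilings and paths, see \cite{Joh}. Its inverse follows the map $u\mapsto v$ defined by $\mathsf N_u\mathsf E_v\in M$, starting from each $(k,0)$. Hence
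\[
\cZ_n=Z_n\exp\Big(\sum_{u\in\lint{1,n}^2}\go_u^{\NE}\Big)\qquad\text{and}\qquad\bP_n^\go=\bP^\go_{\lint{1,n}} .
\]

In the coordinates $(j-i,\,i+j)$, a path $\gamma\in\Gamma_k$ is the graph of a $1$-Lipschitz function $f_\gamma$ on $[-k,k]$, with $f_\gamma(x)\ge|x|$. A family is vertex-disjoint if and only if $f_{\gamma_k}<f_{\gamma_l}$ on $[-k,k]$ for all $k<l$. We say that $\gamma$ \emph{covers} the cell $u=(i,j)$ if it has a site $v\ge u$. This is equivalent to $f_\gamma(j-i)\ge i+j$. In particular, if $\gamma_k$ covers $u$ then so does every $\gamma_l$ with $l>k$, and
\begin{equation}\label{eq:polar}
\Pi_n=\{u\in\lint{1,n}^2:\ \gamma_n\text{ does not cover }u\}.
\end{equation}

We shall use two classical inequalities.

\emph{The FKG inequality.} The graph of steps is planar. Hence the pointwise minimum and maximum of two paths of $\Gamma_k$ are again paths, and together they use the same steps as the original two. These operations preserve the strict ordering of a family. So $\Omega_I$ is a finite distributive lattice, on which $\bP_I^\go$ satisfies the lattice condition with equality. By \cite{FKG}, an increasing event and a decreasing event are negatively correlated.

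\emph{Koteljanskii's inequality.} Let $A_{kl}$ be the sum of $e^{H(\gamma)}$ over paths from $(k,0)$ to $(0,l)$. Disjoint paths must join their starting points to their end points in increasing order. By the Lindstr\"om--Gessel--Viennot lemma \cite{GV}, all minors of $A$ are therefore non-negative, and $Z_I$ is the principal minor indexed by $I$. The principal minors of a totally non-negative matrix satisfy (see \cite[Chapter~6]{FJ})
\begin{equation}\label{eq:kot}
Z_{I\cup I'}\,Z_{I\cap I'}\le Z_I\,Z_{I'} .
\end{equation}

\subsection{Removing and inserting a path}

\begin{lemma}[Removal]\label{lem:remove}
For every $\cA\subset\Gamma_n$,
\begin{equation}\label{eq:remove1}
\bP_n^\go(\gamma_n\in\cA)\le\frac1{R_n}\sum_{\gamma\in\cA}e^{H(\gamma)} .
\end{equation}
Moreover, for every $u\in\lint{1,n}^2$ and every $m\ge n$,
\begin{equation}\label{eq:remove2}
\bP_n^\go(u\notin\Pi_n)\le\frac1{R_m}\sum_{\gamma\in\Gamma_m\text{ covering }u}e^{H(\gamma)} .
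\end{equation}
\end{lemma}

\begin{proof}
Inequality \eqref{eq:remove1} follows by dropping the constraint that $\gamma_n$ avoids the other paths.

Let $I=\lint{1,n-1}\cup\{m\}$. In the same way,
\[
\bP_I^\go(\gamma_m\text{ covers }u)\le\frac{Z_{n-1}}{Z_I}\sum_{\gamma\in\Gamma_m\text{ covering }u}e^{H(\gamma)} .
\]
Applying \eqref{eq:kot} with $I'=\lint{1,m-1}$ gives $Z_{n-1}/Z_I\le1/R_m$.

Now consider the decreasing event $\cB=\{f_{\gamma_m}(-n)=f_{\gamma_m}(n)=n\}$. On $\cB$, the path $\gamma_m$ follows the axes from $(m,0)$ to $(n,0)$ and from $(0,n)$ to $(0,m)$, with zero energy. After deleting these two pieces, the law $\bP_I^\go(\,\cdot\mid\cB)$ is $\bP_n^\go$. Covering $u$ is an increasing event, so \eqref{eq:polar} and the FKG inequality give
\[
\bP_n^\go(u\notin\Pi_n)=\bP_I^\go(\gamma_m\text{ covers }u\mid\cB)\le\bP_I^\go(\gamma_m\text{ covers }u).\qedhere
\]
\end{proof}

\begin{lemma}[Insertion]\label{lem:insert}
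Let $Q$ be a corner rectangle of $\lint{1,n}^2$. Let $\pi_s\in\Gamma_{n+s}$, $1\le s\le L$, be vertex-disjoint paths that meet $\lint{0,n}^2$ only in $Q$. Then
\[
Z_n\,\bP_n^\go(Q\subset\Pi_n)\le Z_{n+L}\exp\Big(-\sum_{s=1}^LH(\pi_s)\Big).
\]
\end{lemma}

\begin{proof}
We have $Q\subset\Pi_n$ exactly when $\gamma_1,\dots,\gamma_n$ avoid $Q$. In that case the family $(\gamma_1,\dots,\gamma_n,\pi_1,\dots,\pi_L)$ belongs to $\Omega_{\lint{1,n+L}}$.
\end{proof}

\section{The free energy of the outermost path}\label{sec:ratio}

Let $\gamma_n^*\in\Gamma_n$ be the only path through $(n,n)$. It goes up column $n$ and then left along row $n$. The event $\{\Pi_n=\emptyset\}$ is the event $\{\gamma_n=\gamma_n^*\}$. It means that $M$ consists of a perfect matching of $G_{n-1}$, the se edges of column $n$ and the nw edges of row $n$. Let $W_n$ be the total weight of these $2n$ edges. Then
\begin{equation}\label{eq:Lambda}
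\Lambda_n:=-\log\bP_n^\go(\Pi_n=\emptyset)=\log R_n-H(\gamma_n^*)=\log\frac{\cZ_n}{\cZ_{n-1}}-W_n .
\end{equation}

For a $k\times k$ square $S$ of cells, let $\cZ(S)$ be the dimer partition function of the graph formed by its edges. Let $S^{\NE},S^{\NW},S^{\SE},S^{\SW}$ be its four sub-squares of side $k-1$, and let $S^\circ$ be the central sub-square of side $k-2$. Empty squares have partition function $1$. Let $\go_S^{\NE}$ be the weight of the ne edge of the north-east cell of $S$, and similarly for the other corners. Kuo's condensation identity \cite[Section~5]{Kuo}, also known as the octahedron recurrence, states that
\begin{equation}\label{eq:kuo}
\cZ(S)\cZ(S^\circ)=e^{\go_S^{\NW}+\go_S^{\SE}}\,\cZ(S^{\NE})\cZ(S^{\SW})+e^{\go_S^{\NE}+\go_S^{\SW}}\,\cZ(S^{\NW})\cZ(S^{\SE}).
\end{equation}
For $k=1$ it just lists the two matchings of a cell. We let $\xi(S)$ be the logarithm of the ratio of the second term on the right to the first.

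\begin{proposition}\label{prop:product}
We have
\[
\Lambda_n=\sum_{k=1}^n\log\big(1+e^{\xi(Q_n(k))}\big).
\]
In particular, $\Lambda_n$ is stochastically non-decreasing in $n$.
\end{proposition}

\begin{proof}
Put $S_k=Q_n(k)$ and $\rho_k=\cZ(S_k)/\cZ(S_k^{\SW})$, with $\rho_0=1$. Since $S_k^{\NE}=S_{k-1}$ and $S_k^\circ=S_{k-1}^{\SW}$, identity \eqref{eq:kuo} reads
\[
\rho_k=\rho_{k-1}\exp\big(\go^{\NW}_{(n-k+1,n)}+\go^{\SE}_{(n,n-k+1)}\big)\big(1+e^{\xi(S_k)}\big).
\]
We multiply over $k\le n$ and use $\rho_n=\cZ_n/\cZ_{n-1}$ and \eqref{eq:Lambda}. For the last claim, the terms of the sum are positive. By translation invariance, the law of $(\xi(Q_m(k)))_{k\le n}$ is the same for all $m\ge n$.
\end{proof}

\begin{lemma}\label{lem:mean}
Assume that $\EE|\go|<\infty$, and let $C_0=16(1+\EE|\go|)$. Then:
\begin{itemize}
\item[(a)] $\EE\log R_n=\EE\Lambda_n\in[\,n\log2,\ C_0n\,]$;
\item[(b)] $\PP\big(\Lambda_n<n\log(1+e^{-B})\big)\le2C_0/B$ for every $B>0$;
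\item[(c)] $\log Z_n-\EE\log Z_n=o_\PP(n^2)$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $\xi_k=\xi(Q_n(k))$. The four variables $\log\cZ(\cdot)$ in its definition are integrable and have the same law, so $\EE\xi_k=0$.

(a) The equality follows from \eqref{eq:Lambda} and $\EE H(\gamma^*_n)=0$. The lower bound is Jensen's inequality for the convex function $x\mapsto\log(1+e^x)$. The graph $G_{2n}$ has $16n^2$ edges, hence at most $2^{16n^2}$ matchings. Since $\EE\Lambda_m$ is non-negative and non-decreasing in $m$, we get
\[
n\,\EE\Lambda_n\le\sum_{m=1}^{2n}\EE\Lambda_m=\EE\log\cZ_{2n}\le C_0n^2 .
\]

(b) We have $\sum_k\EE\xi_k^-=\sum_k\EE\xi_k^+\le\EE\Lambda_n$, so $\sum_k\EE|\xi_k|\le2C_0n$. With probability at least $1-2C_0/B$, we thus have $\frac1n\sum_k\xi_k\ge-B$. On this event, convexity gives $\Lambda_n\ge n\log(1+e^{-B})$.

(c) The partial derivatives of $\log Z_n$ with respect to the $4n^2$ weights lie in $[-1,1]$. Projecting each weight onto $[-K,K]$ therefore changes $\log Z_n$ by at most $4n^2\,\EE(|\go|-K)^+$ in $L^1$. After this projection the variance is at most $8K^2n^2$, by the Efron--Stein inequality. We let $n\to\infty$ and then $K\to\infty$.
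\end{proof}

When the mean is infinite, a few huge weights may dominate $\log\cZ_n$. The next lemma shows that they can be disregarded in $\Lambda_n$.

\begin{lemma}\label{lem:nomean}
Let $\go$ have any law. Let $\tau_n>0$ be such that $n^2\,\PP(|\go|>\tau_n)$ is bounded, and put $m_n=1+\EE[\min(|\go|,\tau_n)]$. Then $\Lambda_{n+1}=O_\PP(n\,m_n)$.
\end{lemma}

\begin{proof}
Let $\cE$ be the set of edges of $G_{2n}$ with $|\go_e|>\tau_n$. Let $\Sigma$ be $16n^2$ plus the sum of $|\go_e|$ over the other edges of $G_{2n}$. Both $|\cE|$ and $\Sigma/(n^2m_n)$ have bounded expectation.

Call $k\in\lint{n+1,2n}$ \emph{regular} if $G_k$ and $G_{k-1}$ contain the same edges of $\cE$. At most $|\cE|$ indices are not regular, and the regular ones form at most $|\cE|+1$ intervals. For $\sigma\subset\cE$, let $\cZ_k(\sigma)$ be the sum of $\exp(\sum_{e\in M\setminus\cE}\go_e)$ over the perfect matchings $M$ of $G_k$ with $M\cap\cE=\sigma$. Either $\cZ_k(\sigma)=0$, or $|\log\cZ_k(\sigma)|\le\Sigma$.

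For regular $k$ we have $\cZ_k(\sigma)\ge e^{W_k}\cZ_{k-1}(\sigma)$. If moreover $\cZ_k(\sigma)>0$, then
\begin{equation}\label{eq:cond}
\bP_k^\go\big(\Pi_k=\emptyset\mid M\cap\cE=\sigma\big)=e^{W_k}\,\cZ_{k-1}(\sigma)/\cZ_k(\sigma).
\end{equation}
Fix $\sigma$ and an interval of regular indices. Once $\cZ_k(\sigma)$ is positive it stays positive on the interval, so \eqref{eq:cond} vanishes for at most one $k$. Over the indices where \eqref{eq:cond} is positive, its logarithms are non-positive and telescope. Since $\sum_k|W_k|\le\Sigma$, their sum is at least $-3\Sigma$. Hence, for $x>0$, the quantity \eqref{eq:cond} is smaller than $e^{-x}$ for at most $1+3\Sigma/x$ indices of the interval.

Now $e^{-\Lambda_k}$ is an average of \eqref{eq:cond} over $\sigma$. It follows that
\[
\#\{k\in\lint{n+1,2n}:\Lambda_k>x\}\le|\cE|+(|\cE|+1)\,2^{|\cE|}\,(1+3\Sigma/x).
\]
Take $x=Bnm_n$ and divide by $n$. The left side is then at most $1$. The right side is $o_\PP(1)$ plus $1/B$ times a tight sequence that does not depend on $B$. Therefore
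\[
\lim_{B\to\infty}\limsup_{n\to\infty}\frac1n\sum_{k=n+1}^{2n}\PP(\Lambda_k>Bnm_n)=0 .
\]
By Proposition~\ref{prop:product}, each term of the sum is at least $\PP(\Lambda_{n+1}>Bnm_n)$.
\end{proof}

\section{Frozen corners: proof of Theorem~\ref{thm:main}(i)}\label{sec:freeze}

For $\gep\in(0,1)$, let $\cN_n(\gep)$ be the set of paths $\gamma\in\Gamma_m$, $n\le m\le2n$, that have a site whose two coordinates are at least $m-\gep n$.

Given a path $\gamma$, replace each diagonal step by a vertical step followed by a horizontal one, and let $\hat\gamma$ be the set of cells visited by the new path. This set is a chain, and every weight appearing in $H(\gamma)$ belongs to one of its cells.

For a level $K>0$, we put $Y=|\go|\ind_{\{|\go|>K\}}$ and define $Y_e$ from $\go_e$ in the same way. Each of the four edge types gives an i.i.d.\ field of copies of $Y$, indexed by the cells. We let $\overline T(D)$ be the sum of the four corresponding variables $T_Y(D)$.

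\begin{lemma}\label{lem:onepath}
Assume that $\EE|\go|<\infty$. For all $K,\eta>0$ there is $\gep\in(0,1)$ such that the following holds w.h.p. For every $\cA\subset\cN_n(\gep)$ and every finite set $D$ of cells that contains $\hat\gamma$ for all $\gamma\in\cA$,
\[
\log\sum_{\gamma\in\cA}e^{H(\gamma)}\le2\eta n+8n\,\EE Y+\overline T(D).
\]
\end{lemma}

We first deduce Theorem~\ref{thm:main}(i). Assume that $J(|\go|)<\infty$. Then $\PP(|\go|>t)=O(t^{-2})$, so $\EE|\go|<\infty$. By dominated convergence, $\EE Y$ and $J(Y)$ tend to $0$ as $K\to\infty$. By Theorem~\ref{thm:BSV}, we can fix $K$ such that $8\EE Y+8\mu(Y)<1/8$. We apply the lemma with $\eta=1/16$ and $D=\lint{1,2n}^2$. Since $\overline T(D)/n\to8\mu(Y)$ in probability, we obtain $\gep>0$ such that w.h.p.
\begin{equation}\label{eq:near}
\sum_{\gamma\in\cN_n(\gep)}e^{H(\gamma)}\le e^{n/4}.
\end{equation}

Let $L=\lfloor\gep n/2\rfloor$. By Lemma~\ref{lem:mean}(a) and (c),
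\[
\sum_{m=n+1}^{n+L}\log R_m=\log Z_{n+L}-\log Z_n\ge Ln\log2-o_\PP(n^2).
\]
So w.h.p.\ there is $m\in\lint{n+1,n+L}$ with $R_m\ge e^{n/2}$. Let $u=(n-L+1,n-L+1)$. Every path of $\Gamma_m$ that covers $u$ belongs to $\cN_n(\gep)$. By \eqref{eq:remove2} and \eqref{eq:near}, we get w.h.p.
\[
\bP_n^\go\big(Q_n(L)\not\subset\Pi_n\big)=\bP_n^\go(u\notin\Pi_n)\le e^{-n/4}.
\]
This is Theorem~\ref{thm:main}(i), with $\gep/2$ in place of $\gep$. \qed

\begin{proof}[Proof of Lemma~\ref{lem:onepath}]
\emph{Entropy.} Split a path of $\cN_n(\gep)\cap\Gamma_m$ at a site whose coordinates are at least $m-\gep n$. At most $\gep n$ steps before this site are not vertical, and at most $\gep n$ steps after it are not horizontal. The path has at most $4n$ steps. It is determined by $m$, the splitting time, and the times and types of these exceptional steps. Hence
\[
|\cN_n(\gep)|\le(n+1)(4n+1)\sum_{k\le2\gep n}\binom{4n}{k}2^k\le(n+1)(4n+1)\,(4e/\gep)^{2\gep n}.
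\]
We choose $\gep$ so that, for large $n$, this is at most $\exp\big(n\min(\eta,\eta^2/(32K^2))\big)$.

\emph{Energy.} Write $\go_e=\go_e'+\go_e''$, where $\go'_e=\go_e\ind_{\{|\go_e|\le K\}}-\EE[\go\ind_{\{|\go|\le K\}}]$, and split $H=H'+H''$ accordingly. For a fixed $\gamma\in\cN_n(\gep)$, the variable $H'(\gamma)$ is a sum of at most $8n$ independent centered terms, each in an interval of length $2K$. Hoeffding's inequality gives
\[
\PP\big(H'(\gamma)>\eta n\big)\le\exp\big(-\eta^2n/(16K^2)\big).
\]
By a union bound, w.h.p.\ $H'(\gamma)\le\eta n$ for all $\gamma\in\cN_n(\gep)$. Finally, $\EE\go=0$ implies $|\go_e''|\le Y_e+\EE Y$. Thus $H''(\gamma)\le8n\,\EE Y+\overline T(D)$ whenever $\hat\gamma\subset D$.
\end{proof}

\section{Melting: proof of Theorems~\ref{thm:bulk} and~\ref{thm:main}(ii)}\label{sec:melt}

If $Q_n(\gep n)\not\subset\Pi_n$, then $|\Pi_n|\le2\gep n^2$, because $\Pi_n$ is a Young diagram. For Theorem~\ref{thm:main}(ii), it is therefore enough to show that
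\begin{equation}\label{eq:goal}
\lim_{n\to\infty}\EE\,\bP_n^\go\big(Q_n(\gep n)\subset\Pi_n\big)=0\qquad\text{for all }\gep\in(0,1).
\end{equation}
When $\EE|\go|<\infty$, this follows from Theorem~\ref{thm:bulk}, which we prove first.

Both cases use the following paths. Given integers $N$ and $\ell$, we consider the blocks
\[
B(x,y)=\lint{N-x\ell+1,\,N-(x-1)\ell}\times\lint{N-y\ell+1,\,N-(y-1)\ell}.
\]
Let $d,s\ge1$ with $d\ell\le N$, and put $z=N-d\ell+1$. A \emph{$(d,s)$-crossing} is a path of $\Gamma_{N+s}$ made of three parts.
\begin{itemize}
\item It goes straight from $(N+s,0)$ to $(N+s,z)$, and then straight to $(N,z)$.
\item It traverses the blocks $B(1,d),B(2,d-1),\dots,B(d,1)$, each from its bottom right cell to its top left cell. It passes from one block to the next by a diagonal step.
\item It goes straight from $(z,N)$ to $(z,N+s)$, and then straight to $(0,N+s)$.
\end{itemize}
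Such a path meets $\lint{0,N}^2$ only in $Q_N(d\ell)$. A $(d,s)$-crossing and a $(d',s')$-crossing are vertex-disjoint if $s<s'$ and $d>d'$.

\subsection{The case of a finite mean}
We assume that $\EE|\go|<\infty$ and $J(|\go|)=\infty$, and we fix $\gep\in(0,1)$.

\subsubsection*{Step 1. The energy of a block}
Let $U_\ell$ be the largest energy of a path from $(\ell,1)$ to $(1,\ell)$ with no diagonal step. It is integrable and depends only on the cells of $\lint{1,\ell}^2$. We claim that
\begin{equation}\label{eq:block}
\lim_{\ell\to\infty}\EE U_\ell/\ell=\infty .
\end{equation}
We have $J(|\go|)\le J(\go^+)+J(\go^-)$. Put $X_u=(\go_u^{\NW})^+$ if $J(\go^+)=\infty$, and $X_u=(\go_u^{\NE})^-$ otherwise. In both cases $\mu(X)=\infty$, by Theorem~\ref{thm:BSV}.

Let $T^h$ be the maximum, over the paths above, of the sum of $X_u$ over the sites that the path leaves by a horizontal step. Define $T^v$ in the same way with vertical steps. Then
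\[
T_X(\lint{1,\ell}^2)\le T^h+T^v+X_{(1,\ell)} .
\]
The reflection $(i,j)\mapsto(\ell+1-j,\ell+1-i)$ shows that $T^h$ and $T^v$ have the same law. Hence $\EE T^h/\ell\to\infty$.

Choose a path achieving $T^h$, as a function of the field $X$, and take the conditional expectation of its energy given $X$. In the first case, $\go_u^{\NW}=X_u-(\go_u^{\NW})^-$, and the conditional mean of $(\go_u^{\NW})^-$ is at most $\EE\go^-/\PP(\go\le0)$. In the second case, $-\go_u^{\NE}=X_u-(\go_u^{\NE})^+$, and the conditional mean of $(\go_u^{\NE})^+$ is at most $\EE\go^+/\PP(\go\ge0)$. The weights of the other types are centered and independent of $X$. So $\EE U_\ell\ge\EE T^h-C\ell$ for some constant $C$, which proves \eqref{eq:block}.

From now on, we fix $\ell$ such that $\lambda:=\gep/(8\ell)$ satisfies $\lambda\,\EE U_\ell\ge2C_0+3$. We then fix $K$ such that $4\EE(|\go|-K)^+\le\lambda/2$, and $\delta_1\in(0,\gep/8)$ such that $(4K+3)\delta_1\le\lambda/2$. We put
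\[
r=\lfloor\gep n/2\rfloor,\qquad k=\lceil\delta_1n\rceil,\qquad N=n-k,\qquad L=\lfloor\lambda n\rfloor .
\]
For large $n$ we have $2L\ell+k\le r$, so that $Q:=Q_N(2L\ell)$ is contained in $Q_n(r)$.

\subsubsection*{Step 2. Insertion of $L$ paths}
For $1\le s\le L$, let $\pi_s$ be a $(2L+1-s,s)$-crossing that follows, in each of its blocks, a path achieving the corresponding copy of $U_\ell$. These paths are disjoint and meet $\lint{0,N}^2$ only in $Q$. Their total energy has two parts. The first is a sum of at least $L^2$ independent copies of $U_\ell$. The second is a signed sum of $O(n^2)$ distinct centered weights at deterministic positions. By the law of large numbers,
\[
\sum_{s=1}^LH(\pi_s)\ge\lambda^2n^2\,\EE U_\ell-o_\PP(n^2)\ge(2C_0+3)\lambda n^2-o_\PP(n^2).
\]
Since $N+L\le n+L\le2n$, Lemma~\ref{lem:mean}(a) and (c) give
\[
\log Z_{N+L}-\log Z_n\le2C_0\lambda n^2+o_\PP(n^2).
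\]
Lemma~\ref{lem:insert} therefore yields
\begin{equation}\label{eq:step2}
Z_N\,\bP_N^\go(Q\subset\Pi_N)\le Z_n\exp\big(-3\lambda n^2+o_\PP(n^2)\big).
\end{equation}

\subsubsection*{Step 3. Removal of the stray paths}
Let $\cB$ be the event that at most $k$ of the paths $\gamma_1,\dots,\gamma_n$ visit $Q_n(r)$. If one path visits this square, so do all the later ones. On $\cB$, the paths $\gamma_1,\dots,\gamma_N$ thus avoid $Q$. There are at most $9^{kn}\le e^{3kn}$ choices for the other $k$ paths. Their total energy involves at most $4kn$ weights, so it is at most $4Kkn+\sum_{e\in G_n}(|\go_e|-K)^+$. By the law of large numbers and the choice of $K$ and $\delta_1$,
\[
Z_n\,\bP_n^\go(\cB)\le Z_N\,\bP_N^\go(Q\subset\Pi_N)\,\exp\big(\lambda n^2+o_\PP(n^2)\big).
\]
Together with \eqref{eq:step2}, this shows that $\bP_n^\go(\cB)\le e^{-\lambda n^2}$ w.h.p.

After visiting $Q_n(r)$, a path stays in the top $r$ rows and visits every column further left. It therefore has at least $\lfloor\gep n\rfloor-r\ge r$ sites in $Q_n(\gep n)$. Outside $\cB$, we get $D_n(\gep)\ge kr>\delta_1\gep n^2/4$ for large $n$. This proves Theorem~\ref{thm:bulk}, with $\delta=\min(\lambda,\delta_1\gep/4)$. \qed

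\subsection{The case of an infinite mean}\label{sec:infinite}
Here we insert a single path, which collects weights above a suitable level. Let $t>0$ be such that $p:=\PP(|\go|\ge t)\le1/2$. If $\PP(\go\ge t)\ge p/2$, we call a cell $u\in\lint{1,n}^2$ \emph{marked} when $\go_u^{\NW}\ge t$. Otherwise, we call it marked when $\go_u^{\NE}\le-t$. Cells are marked independently, with probability in $[p/2,1/2]$.

\begin{lemma}\label{lem:marks}
Let $Q$ be a corner rectangle of $\lint{1,n}^2$. Let $\pi\in\Gamma_{n+1}$ be a path that is determined by the marks and meets $\lint{0,n}^2$ only in $Q$. If $\pi$ leaves $k$ marked cells by a horizontal step, then
\[
\log\bP_n^\go(Q\subset\Pi_n)\le\Lambda_{n+1}+V-kt .
\]
Here $V$ is a sum of at most $8(n+1)$ terms $|\go_e|$. Given the marks, the law of each term is at most twice the law of $|\go|$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:insert} and \eqref{eq:Lambda}, the left side is at most $\Lambda_{n+1}+H(\gamma^*_{n+1})-H(\pi)$. A weight that makes a cell marked does not appear in $H(\gamma^*_{n+1})$. If it appears in $H(\pi)$, it contributes at least $t$, and this happens at least $k$ times. We bound all the other weights in $H(\pi)$ and $H(\gamma^*_{n+1})$ by their absolute values, and call the total $V$. Given the marks, each of these weights either keeps its law or is conditioned on an event of probability at least $1/2$.
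\end{proof}

We now assume that $\EE|\go|=\infty$ and prove \eqref{eq:goal}. Fix $\gep\in(0,1)$ and $K\ge9/\gep^2$.

\subsubsection*{Step 1. Choice of the level}
For large $n$, choose $\tau_n$ such that
\[
\PP(|\go|>\tau_n)\le K/n^2\le\PP(|\go|\ge\tau_n).
\]
Then $\tau_n\to\infty$, and the quantity $m_n$ of Lemma~\ref{lem:nomean} tends to infinity. Put
\[
g_n=\sup_{0<t\le\tau_n}t\,\PP(|\go|\ge t)^{1/2}.
\]
We have $\PP(|\go|>t)\le g_n^2/t^2$ for $t\le\tau_n$. Hence, for every $B>0$,
\[
m_n\le1+\int_0^{Bg_n}\PP(|\go|>t)\,dt+\frac{g_n}B .
\]
Taking $B=1$ shows that $g_n\to\infty$. The integral is then $o(g_n)$ for each fixed $B$, and so $m_n=o(g_n)$.

We choose $t=t_n\le\tau_n$ such that $t\sqrt p\ge g_n/2$, where $p=\PP(|\go|\ge t)$. Then $t\to\infty$, $p\to0$ and $p\ge K/n^2$.

\subsubsection*{Step 2. Construction of the path}
Let $\ell=\lceil p^{-1/2}\rceil+1\le3p^{-1/2}$ and $d=\lfloor\gep n/\ell\rfloor$. Since $\gep n/\ell\ge\gep\sqrt K/3\ge1$, we have
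\[
d\ge\gep n\sqrt p/6\ge\gep\sqrt K/6 .
\]
Consider the blocks $B(1,d),\dots,B(d,1)$, with $N=n$. Call a block \emph{good} if it has a marked cell outside its leftmost column. Blocks are good independently, with probability at least $1-e^{-p\ell(\ell-1)/2}\ge1-e^{-1/2}>1/3$. By Hoeffding's inequality, at least $d/4$ of them are good, except with probability at most $e^{-d/72}$.

Let $\pi$ be a $(d,1)$-crossing, determined by the marks, which in each good block runs along the whole row of such a marked cell. We apply Lemma~\ref{lem:marks} with $Q=Q_n(\gep n)$. With probability $1-O(1/n)$, no term of $V$ exceeds $\tau_n$. The terms truncated at $\tau_n$ have total mean at most $16(n+1)m_n$. Together with Lemma~\ref{lem:nomean}, this gives
\[
\Lambda_{n+1}+V=O_\PP(n\,m_n)=o_\PP(n\,g_n).
\]
On the other hand, $dt/4\ge\gep ng_n/48$. We conclude that
\[
\limsup_{n\to\infty}\EE\,\bP_n^\go\big(Q_n(\gep n)\subset\Pi_n\big)\le\exp\big(-\gep\sqrt K/432\big).
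\]
Letting $K\to\infty$ gives \eqref{eq:goal}, and Theorem~\ref{thm:main} is proved. \qed

\section{The frozen area: proof of Theorem~\ref{thm:exp}}\label{sec:exp}

If $\alpha>2$ then $J(|\go|)<\infty$, and the result follows from Theorem~\ref{thm:main}(i). We thus assume that $\alpha\in(1,2]$. Note that $\EE|\go|<\infty$.

\subsection{Upper bound}
There is nothing to prove if $\alpha=2$. Let $\alpha<\theta<2$, and fix $\zeta>1$ with $\alpha\zeta<\theta$. We use the marks of Section~\ref{sec:infinite} at level $t=n^\zeta$, so that $p=n^{-\alpha\zeta+o(1)}$.

Let $h_r$ be the height of the $r$-th column of $\Pi_n$, counted from the right. Then $Q_n(r,h_r)\subset\Pi_n$, and
\[
|\Pi_n|=\sum_{r=1}^n h_r\le(1+\log n)\max_r\,(rh_r).
\]
If $|\Pi_n|\ge n^\theta$, then $\Pi_n$ therefore contains a rectangle $Q_n(r,s)$ such that $r,s\le n$ are powers of $2$ and $rs\ge n^\theta/(4+4\log n)$. There are $O(\log^2n)$ such rectangles. For large $n$ they all have $r\ge2$, since $\theta>1$.

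A given one has no marked cell outside its leftmost column with probability at most $e^{-prs/4}\le\exp(-n^{\theta-\alpha\zeta+o(1)})$. So w.h.p.\ each of them contains such a cell $(i,j)$, which we select as a function of the marks. We apply Lemma~\ref{lem:marks} to the path made of straight segments through
\[
(n+1,0),\quad(n+1,j),\quad(i-1,j),\quad(i-1,n+1),\quad(0,n+1).
\]
Both $V$ and $\Lambda_{n+1}$ have mean $O(n)$. By Markov's inequality and a union bound, w.h.p.\ $\Lambda_{n+1}+V\le t/2$ for all the rectangles. Hence w.h.p.
\[
\bP_n^\go\big(|\Pi_n|\ge n^\theta\big)\le O(\log^2n)\,e^{-t/2},
\]
which tends to $0$.

\subsection{Lower bound}
We need the following estimate on last-passage times in thin rectangles. It is a variant of the bounds in \cite{Mar}, and we prove it at the end of the section.

\begin{lemma}\label{lem:thin}
Let $X\ge0$ satisfy $\PP(X>t)\le C_1t^{-a}$ for all $t>0$, with $a\in(1,2)$. There is $C_2=C_2(C_1,a)$ such that, for every $r\times s$ rectangle $Q$,
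\[
\EE T_X(Q)\le60(r+s)\,\EE X+C_2(rs)^{1/a}.
\]
\end{lemma}

Fix $1<\theta<a<\alpha$. If $\gamma_n$ visits $(i,j)$, then by \eqref{eq:polar} all cells $(i',j')\in\lint{1,n}^2$ with $i'>i$ and $j'>j$ belong to $\Pi_n$. Hence $|\Pi_n|\le n^\theta$ implies that $\gamma_n$ belongs to
\[
\cA:=\big\{\gamma\in\Gamma_n:\ (n-i)(n-j)\le n^\theta\text{ for every site }(i,j)\text{ of }\gamma\big\}.
\]
A path of $\cA$ has a site with $|i-j|\le1$, and both coordinates of this site are at least $n-n^{\theta/2}-1$. So for each $\gep>0$, we have $\cA\subset\cN_n(\gep)$ when $n$ is large. Moreover, for every $\gamma\in\cA$, the set $\hat\gamma$ is contained in
\[
D:=\big\{(i,j)\in\lint{1,n}^2:\ (n-i+1)(n-j+1)\le3n^\theta\big\}.
\]

Let $k_0$ be the largest integer with $2^{k_0}\le6n^{\theta-1}$. For large $n$, the set $D$ is covered by the rectangles
\[
Q_n\big(\min(2^k,n),\ \min(6n^\theta2^{-k},n)\big),\qquad k_0\le k\le\lceil\log_2n\rceil .
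\]
Each has area at most $6n^\theta$, and their widths and heights add up to at most $7n$. The last-passage time of a union is at most the sum of the last-passage times. For every level $K$, Lemma~\ref{lem:thin} thus gives
\[
\EE\overline T(D)\le1680\,n\,\EE Y+O(n^{\theta/a}\log n)=1680\,n\,\EE Y+o(n).
\]

Let $\kappa>0$. We apply Lemma~\ref{lem:onepath} with $\eta=\kappa/8$ and with $K$ so large that $8\EE Y\le\kappa/4$. By Markov's inequality,
\[
\limsup_{n\to\infty}\PP\Big(\sum_{\gamma\in\cA}e^{H(\gamma)}>e^{\kappa n}\Big)\le\limsup_{n\to\infty}\PP\big(\overline T(D)>\kappa n/2\big)\le3360\,\EE Y/\kappa .
\]
The left side does not depend on $K$, so it is zero.

Finally, let $B>0$ and $\kappa=\frac13\log(1+e^{-B})$. By the law of large numbers, $H(\gamma_n^*)=o_\PP(n)$. By \eqref{eq:Lambda} and Lemma~\ref{lem:mean}(b), we then have $R_n\ge e^{2\kappa n}$ with probability at least $1-2C_0/B-o(1)$. Inequality \eqref{eq:remove1} now yields
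\[
\limsup_{n\to\infty}\EE\,\bP_n^\go\big(|\Pi_n|\le n^\theta\big)\le2C_0/B .
\]
Letting $B\to\infty$ completes the proof of Theorem~\ref{thm:exp}. \qed

\begin{proof}[Proof of Lemma~\ref{lem:thin}]
Let $p_t=\PP(X>t)$, and let $N_t$ be the largest size of a chain of $Q$ on which $X_u>t$. Then $T_X(Q)\le\int_0^\infty N_t\,dt$.

A chain of $k$ cells is determined by its two monotone sequences of coordinates. Hence
\[
\PP(N_t\ge k)\le\binom{r+k}{k}\binom{s+k}{k}p_t^k\le\Big(e^2p_t\Big(1+\frac{r+s}k+\frac{rs}{k^2}\Big)\Big)^k .
\]
If $p_t\le1/60$ and $k\ge60\big((r+s)p_t+\sqrt{rs\,p_t}\big)$, this is at most $2^{-k}$. If $p_t>1/60$, then $N_t\le r+s\le60(r+s)p_t$. In both cases,
\[
\EE N_t\le60(r+s)p_t+60\sqrt{rs\,p_t}+1 .
\]
We use this bound for $t\le t_0:=(rs)^{1/a}$, and the trivial bound $\EE N_t\le rs\,p_t$ for $t>t_0$. Since $1<a<2$, integration gives
\[
\EE T_X(Q)\le60(r+s)\,\EE X+C\big(\sqrt{rs}\;t_0^{1-a/2}+t_0+rs\,t_0^{1-a}\big),
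\]
with $C=C(C_1,a)$. Each of the last three terms equals $t_0$.
\end{proof}

\end{document}
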